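\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\bW}{\mathbb W}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
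\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Global $p$-adic monodromy]{Global $p$-adic Monodromy of de Rham Local Systems: Quasi-compact Spaces and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du proved that a de Rham local system on a smooth rigid-analytic space $X$ becomes pointwise log-crystalline on a de Jong covering of a dense open subset, and conjectured that this subset can be taken to be $X$. For every quasi-compact separated $X$, we construct a covering of the whole of $X$ on which the local system is pointwise log-crystalline and which is, locally on $X$, a disjoint union of finite \'etale coverings. We also show that the conjecture as stated, which asks for this over overconvergent open subsets and for arbitrary $X$, is false. It fails for a $\Z_p$-local system of rank $3$ on a connected open subspace of the closed bidisc.
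\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Monodromy theorems assert that a degeneration becomes unipotent on a covering of the base. For a de Rham representation of the Galois group of a $p$-adic field $K$, the covering is a finite extension of $K$, by Berger's theorem \cite{Ber}. For a de Rham local system $\bL$ on a smooth rigid-analytic space $X$, extending $K$ is not enough \cite{LL}. Following Liu and Zhu \cite[Rem.~1.4]{LZ}, one looks instead for a covering space of $X$ on which $\bL$ is log-crystalline, that is, semistable, at every classical point.

The local problem is solved. After work of Shimizu at classical points \cite{Shi} and of Diao, Moon and Yao on curves \cite{DMY}, Du proved that every point of $X$ has an open neighborhood with a finite \'etale covering of the required kind \cite[Thm.~1.4]{Du2}. Globally, \cite[Thm.~1.1]{Du1} provides a de Jong covering of a dense open subset of $X$. By \cite[Thm.~1.8]{Du1} and the local theorem, this subset can be made to contain all rank-$1$ points. That covering is built separately inside each part of the Newton partition, and it omits the higher-rank points where the parts meet. This paper is about coverings of all of $X$.

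We use the terminology of \cite{ALY2}. An \'etale morphism $Y\to X$ is an \emph{adm-covering} if $X$ is covered by open subsets over each of which $Y$ is a disjoint union of finite \'etale spaces. It is a \emph{de Jong covering} \cite{dJ} if these open subsets can be chosen overconvergent, that is, stable under specialization. Both are \emph{geometric coverings} in the sense of \cite{ALY1}, by \cite[Prop.~3.1.3]{ALY2}. Our first main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a smooth, quasi-compact, separated rigid-analytic space over a $p$-adic field $K$, and let $\bL$ be a de Rham $\Q_p$-local system on $X$. There is a surjective adm-covering $Y\to X$ such that $\bL|_Y$ is log-crystalline at all classical points. It is a de Jong covering over a dense open subset containing all classical points of $X$. If $X$ is connected, then $Y$ can be chosen connected.
\end{thm}

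For connected $X$, the space $Y$ corresponds to an open subgroup of the fundamental group $\pi_1^{\mathrm{ga}}(X)$ of \cite{ALY1}, just as the extension in Berger's theorem corresponds to an open subgroup of the Galois group. Nothing is assumed about the Newton polygon of $\bL$. The space $X$ may have a boundary, and it need not be algebraic or admit a compactification.

We deduce Theorem~\ref{thm:main} from the local theorem and the following statement, which involves neither smoothness nor $p$-adic Hodge theory.

\begin{thm}\label{thm:geom}
Let $X$ be a quasi-compact separated rigid-analytic space over $K$, and let $X'\to X$ be an \'etale surjection. There is a surjective adm-covering $Y\to X$ such that, for every complete extension $L/K$, the image of $Y(L)$ in $X(L)$ is contained in the image of $X'(L)$.
\end{thm}

The strongest form of \cite[Thm.~1.1]{Du1} that one could hope for is the relative $p$-adic monodromy conjecture, which is left open in \cite[Rem.~1.3]{Du2}.

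\begin{conj}[{\cite[Conj.~1.9]{Du1}}]\label{conj}
Every de Rham $\Q_p$-local system on a connected smooth rigid-analytic space $X$ over $K$ becomes log-crystalline at all classical points on some surjective de Jong covering of $X$.
\end{conj}

Our second main result disproves it.

\begin{thm}\label{thm:counter}
For every $p$-adic field $K$ there are a connected open subspace $X$ of the closed unit bidisc over $K$ and a de Rham $\Z_p$-local system $\bL$ of rank $3$ on $X$ with the following property. Every surjective de Jong covering of $X$ has a classical point at which $\bL$ is not log-crystalline.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Thus the dense open subset in \cite[Thm.~1.1]{Du1} cannot be dispensed with. In our example it must omit all but finitely many members of an explicit sequence of rank-$2$ points; see Proposition~\ref{prop:nocover}.
\item The space in Theorem~\ref{thm:counter} is separated and is a countable union of affinoids, but it is not taut: it contains an affinoid whose closure is not quasi-compact. We do not decide whether Conjecture~\ref{conj} holds for all quasi-compact $X$. Nor do we decide whether Theorem~\ref{thm:main} holds without quasi-compactness or separatedness.
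\item If ramification is allowed, finite coverings are known to exist for projective curves \cite[Thm.~1]{DMY} and for the unit torus \cite[Rem.~1.3]{Du2}. All coverings in this paper are \'etale.
\end{enumerate}
\end{rem}

\medskip\noindent
\textbf{The idea of proving Theorem~\ref{thm:geom}.}
Polydiscs have many finite \'etale coverings (Lemma~\ref{lem:complete}). So we look for a covering of $X$ with enough \emph{bounded} functions, and pull back finite \'etale coverings along these functions.

We first construct such a covering for a smooth proper toric variety. It is a limit of \'etale maps from affinoid domains in a polydisc. At each step we add $p^k$-th powers to the coordinates of one chart, so as to move the boundary of the domain off that chart. This hardly changes the derivative, and the limit therefore splits over all polydiscs of a fixed radius. Such a covering can be pulled back along a map which is only defined modulo $p^n$. Finally, a suitable formal model of $X$ embeds into a toric variety modulo any power of $p$.

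Perturbing an \'etale map by $p^k$-th powers is a device that we take from Kedlaya \cite{Ked} and Achinger \cite[Prop.~6.10]{Ach}. The limit is modelled on the Gross--Hopkins period map \cite{GH}. Moving the boundary one chart at a time is a standard method in Oka theory \cite{For}. The toric embedding adapts arguments of W{\l}odarczyk \cite{Wlo} and Hausen \cite{Hau}.

\medskip\noindent
\textbf{The idea of proving Theorem~\ref{thm:counter}.}
An overconvergent neighborhood of a point contains all its specializations. We construct a $p$-divisible group near the Gauss point of the bidisc which degenerates at infinitely many specializations $\xi_n$, each time with inertia of order divisible by a fixed prime $\ell\neq p$. The degeneration at $\xi_n$ is invisible in the first $n$ Witt components of the display, and this allows us to impose all the degenerations at once. The points $\xi_n$ are placed so that no single finite covering removes the inertia at all of them. The way in which tame inertia produces non-semistable classical points is the same as in \cite{LL}.

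\medskip\noindent
\textbf{Outline.}
In \S\ref{sec:toric} we embed formal models into toric varieties modulo $p^n$. In \S\ref{sec:bounded} we construct the covering of a toric variety. Theorems~\ref{thm:geom} and~\ref{thm:main} are proved in \S\ref{sec:global}. Theorem~\ref{thm:counter} is proved in \S\ref{sec:counter}, which is independent of the other sections.

\medskip\noindent
\textbf{Notation and conventions.}
A $p$-adic field $K$ is a complete discretely valued extension of $\Q_p$ with perfect residue field $k$. We fix a uniformizer $\varpi$ and put $|p|=1/p$. Rigid-analytic spaces are adic spaces locally of finite type over $K$, and $\cH(x)$ is the completed residue field at $x$. The letter $L$ denotes a complete extension of $K$ with a rank-$1$ valuation, and $\bB^m$ is the closed unit polydisc. For a finite tuple $x$ we put $|x|=\max_i|x_i|$ and $\langle x\rangle=\max(1,|x|)$. We use Raynaud's theory of formal models \cite{BL} freely.

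\section{Formal models and toric varieties}\label{sec:toric}

In this section $X$ is a quasi-compact separated rigid-analytic space over $K$.

\begin{lem}\label{lem:twopoints}
Any two points $x,x'\in X$ lie in a common affinoid open subset.
\end{lem}

\begin{proof}
If $x$ and $x'$ have no common generalization, they have disjoint affinoid neighborhoods, and we take the union. Otherwise they are specializations of one rank-$1$ point $\xi$. Let $\kappa$ be the residue field of the valued field $\cH(\xi)$.

We use Temkin's reduction of germs \cite[\S2 and Thm.~3.1]{Tem}. Since $X$ is separated, the specializations of $\xi$ form an open subset $\widetilde X_\xi$ of the space of valuation rings of $\kappa$ containing $k$. Moreover, a subset of $\widetilde X_\xi$ of the form $\{\cO:\cO\supset I\}$, with $I\subset\kappa$ finite, is the set of specializations of $\xi$ in some affinoid open subset of $X$.

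Let $\cO_1,\cO_2$ correspond to $x,x'$. Every valuation ring of $\kappa$ containing $\cO_1\cap\cO_2$ contains $\cO_1$ or $\cO_2$, so it lies in $\widetilde X_\xi$. By compactness of the constructible topology, there is a finite $I\subset\cO_1\cap\cO_2$ with $\{\cO:\cO\supset I\}\subset\widetilde X_\xi$.
\end{proof}

\begin{prop}\label{prop:embed}
Every formal model of $X$ has an admissible blow-up $\fX$ such that, for every $n\geq1$, the scheme $Z=\fX\otimes\cO_K/p^n$ admits an immersion into a smooth proper toric scheme over $\cO_K$.
\end{prop}

\begin{proof}
Let $x,x'\in X$. By Lemma~\ref{lem:twopoints}, after an admissible blow-up they specialize into an open subset which is an admissible blow-up of an affine formal scheme. Its special fiber is quasi-projective, so they specialize into a common affine open subset. After blowing up its complement, this subset is the non-vanishing locus of a section of a line bundle. As $|X|\times|X|$ is quasi-compact, finitely many such models serve for all pairs. Let $\fX$ be a common admissible blow-up of them.

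Any two points of $Z$ now lie in the non-vanishing locus $Z_s$ of a section $s$ of a line bundle, where some line bundle $\mathcal M$ on $Z$ is ample on $Z_s$. Choose a section of a power of $\mathcal M$ over $Z_s$ whose non-vanishing locus is affine and contains both points, and multiply it by a high power of $s$. This shows that $Z_s$ can be taken affine.

Finitely many sections suffice for all pairs. Let $\mathcal L_1,\dots,\mathcal L_e$ be their line bundles, and call a section of $\bigotimes\mathcal L_i^{\lambda_i}$ homogeneous of degree $\lambda\in\Z^e$. Passing to principal open subsets, we obtain finitely many homogeneous sections $s_\gamma$ such that each $Z_\gamma=Z_{s_\gamma}$ is affine, all $\mathcal L_i$ are trivial on $Z_\gamma$, and any two points lie in a common $Z_\gamma$.

Let $x_1,\dots,x_M$ be homogeneous global sections which include, for each $\gamma$, the section $s_\gamma$ and extensions of the sections $s_\gamma^k\theta$, with $k$ large. Here $\theta$ runs through trivializations of the $\mathcal L_i$ on $Z_\gamma$ and through generators of the $\cO_K$-algebra $\cO(Z_\gamma)$. Let $\Lambda$ be the kernel of the degree map $\Z^M\to\Z^e$, and let $\nu_1,\dots,\nu_M\in\Lambda^\vee$ be the coordinate functionals. For $a\in Z$ put $I(a)=\{j:x_j(a)=0\}$, and let $\sigma_a$ be the cone spanned by the $\nu_j$ with $j\in I(a)$.

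Two points $a,b$ lie in a common $Z_\gamma$, so the degrees of the $x_j$ with $j\notin I(a)\cup I(b)$ generate $\Z^e$. Hence $\Lambda\to\Z^{I(a)\cup I(b)}$ is surjective, and the $\nu_j$ with $j\in I(a)\cup I(b)$ are part of a basis of $\Lambda^\vee$. Therefore the $\sigma_a$ and their faces form a smooth fan.

The Laurent monomials of degree $0$ in the $x_j$ define a morphism from $Z$ to the toric scheme of this fan. The preimage of the affine chart of $\sigma_a$ is the locus where $x_j\neq0$ for all $j\notin I(a)$. This is a principal open subset of any $Z_\gamma$ containing $a$. By the choice of the $x_j$, its coordinate ring is generated by monomials that are regular on the chart. So the morphism is an immersion. Finally, a smooth fan is contained in a smooth complete fan, by equivariant completion \cite{Sum} and toric resolution.
\end{proof}

\section{Bounded coverings of toric varieties}\label{sec:bounded}

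In this section $\bT$ is a smooth proper toric scheme over $\cO_K$ of relative dimension $d\geq1$. Each maximal cone $\sigma$ gives a chart $\bA_\sigma\cong\bA^d_{\cO_K}$ with coordinates $z_\sigma$. The polydiscs $U_\sigma=\{|z_\sigma|\leq1\}$ cover the analytic generic fiber $\bT^\an$.

\subsection{Heights and distances}\label{ss:heights}

By the Jouanolou--Thomason device \cite[Prop.~4.4]{Wei}, there is a torsor $\bJ\to\bT$ under a vector bundle such that $\bJ$ is an affine scheme. By the Quillen--Suslin theorem it is trivial over each $\bA_\sigma$, and we fix fiber coordinates $\mu_\sigma$. For $w,w'\in\bJ(L)$ lying over $\bA_\sigma$, put
\begin{gather*}
\|w\|_\sigma=\langle\mu_\sigma(w)\rangle,\qquad
\bar\delta_\sigma(w,w')=|z_\sigma(w)-z_\sigma(w')|,\\
\delta_\sigma(w,w')=\max\bigl(\bar\delta_\sigma(w,w'),\ |\mu_\sigma(w)-\mu_\sigma(w')|/\|w\|_\sigma\bigr).
\end{gather*}

\begin{lem}\label{lem:charts}
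There is $c\geq1$ with the following property. Let $w\in\bJ(L)$ lie over $\bA_\sigma$ and over $U_\tau$, and put $\lambda=\langle z_\sigma(w)\rangle^c$. Then $\|w\|_\sigma$ and $\|w\|_\tau$ differ by a factor at most $\lambda$. If one of $\delta_\sigma(w,w')$ and $\delta_\tau(w,w')$ is defined and less than $\lambda^{-1}$, then both are defined and they differ by a factor at most $\lambda$. The same holds for $\bar\delta_\sigma$ and $\bar\delta_\tau$.
\end{lem}

\begin{proof}
As $\bT$ is separated, the ring $B=\cO(\bA_\sigma\cap\bA_\tau)$ is generated by $z_\sigma$ and $z_\tau$. So each element of $B$ is bounded at $w$ by a fixed power of $\langle z_\sigma(w)\rangle$. We also have $B=\cO_K[z_\sigma,1/q_\sigma]=\cO_K[z_\tau,1/q_\tau]$ for monomials $q_\sigma,q_\tau$. Hence, in either system of coordinates, each element of $B$ is defined and Lipschitz on an open ball about the image of $w$, with inverse radius and Lipschitz constant equal to a fixed power of $\langle z_\sigma(w)\rangle$. Apply this to $z_\sigma$, to $z_\tau$, and to the coefficients of the affine transformations relating $\mu_\sigma$ and $\mu_\tau$.
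\end{proof}

For $w\in\bJ(L)$, choose $\tau$ such that $w$ lies over $U_\tau$, and put $\|w\|=\|w\|_\tau$, $\delta=\delta_\tau$ and $\bar\delta=\bar\delta_\tau$. We only use distances less than $1$. By the lemma with $\lambda=1$, these quantities do not depend on $\tau$. A function $a\in\cO(\bJ)$ is a polynomial in $z_\tau,\mu_\tau$, so for some $e$ we have
\begin{equation}\label{eq:upper}
|a(w)|\leq\|w\|^e,\qquad |a(w)-a(w')|\leq\|w\|^e\,\delta(w,w').
\end{equation}

Let $\bT'\subset\bA_\sigma$ be an affine open subscheme and $\zeta$ a finite tuple in $\cO(\bT')$. Since $\bJ$ is affine, there is a finite tuple $\eta$ in $\cO(\bJ)$ such that the locus $\eta\neq0$ is the preimage of $\bT'$ and all products $\eta_l\zeta_i$ extend to $\bJ$. We call $\eta$ a \emph{system of denominators} for $(\bT',\zeta)$. The $\eta_l$ generate the unit ideal over $\bT'$, so for some $e$,
\begin{equation}\label{eq:lower}
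|\eta(w)|\geq\|w\|^{-e}\quad\text{for all $w$ lying over }\bT'(\cO_L).
\end{equation}
If $\bT'=\bA_\sigma$, the same argument gives $|\eta(w)|\geq(\|w\|\langle z_\sigma(w)\rangle)^{-e}$ for all $w$ over $\bA_\sigma(L)$.

For each $\sigma$, fix a system of denominators $\eta_\sigma$ for $(\bA_\sigma,z_\sigma)$. Let $\eta'_\sigma$ be the tuple formed by $p$, the $\eta_{\sigma,l}$ and the $\eta_{\sigma,l}z_{\sigma,i}$. By these estimates there is $C_0\in(1,2]$ such that, for all $\sigma$ and all $w$ with $\|w\|\leq C_0$,
\begin{gather}
|p|\leq|\eta'_\sigma(w)|\leq2,\qquad|\eta'_\sigma(w)-\eta'_\sigma(w')|\leq2\delta(w,w'),\label{eq:eta1}\\
|\eta'_\sigma(w)|\geq|\eta_\sigma(w)|\langle z_\sigma(w)\rangle\ \text{ over }\bA_\sigma,\text{ with equality if }|z_\sigma(w)|\leq C_0.\label{eq:eta2}
\end{gather}

Put $r=|p|^5$; this number does not depend on $\bT$. A \emph{small disc} is a closed polydisc of radius $r$ about a point of $\bB^d(L)$, for some $L$. Let $\bJ^\an$ be the analytification of $\bJ_K$. For a map $f$ to $\bJ^\an$, we write $\bar f$ for the induced map to $\bT^\an$.

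\begin{defn}
Let $\bY\subset\bB^d$ be open and $1\leq C\leq C_0$. A map $f\colon\bY\to\bJ^\an$ is \emph{$C$-bounded} if $\bY$ contains every small disc that it meets, and if for all points $y,y'$ of such a disc
\[
\|f(y)\|\leq C,\qquad C^{-1}|y-y'|\leq\bar\delta(f(y),f(y'))\leq\delta(f(y),f(y'))\leq C|y-y'|.
\]
\end{defn}

The lower bound implies that $\bar f$ is \'etale. The goal of this section is the following.

\begin{thm}\label{thm:bounded}
For every $C\in(1,C_0]$ there is a $C$-bounded map $f\colon\bY\to\bJ^\an$ such that $\bar f$ is surjective and is a disjoint union of finite \'etale maps over each $U_\sigma$.
\end{thm}

\subsection{Moving the boundary off a chart}

For a tuple of functions $\phi$, let $\osc\phi$ be the supremum of $|\phi(y)-\phi(y')|$ over pairs of points in a common small disc. By the Schwarz lemma, $\phi$ is Lipschitz on small discs with constant $r^{-1}\osc\phi$. We will also use that $p$-th powers contract: if $|x|,|x'|\leq1$ and $|x-x'|\leq\theta<1$, then
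\begin{equation}\label{eq:contract}
|x^N-x'^N|\leq\max(|p|,\theta)^k\,|x-x'|\qquad\text{whenever }p^k\mid N.
\end{equation}

A \emph{$C$-piece} is a triple $(\bY,\phi,f)$, where $\bY\subset\bB^d$ is an affinoid open subset, $\phi$ is a finite morphism from $\bY$ to a closed unit polydisc with $\osc\phi<1$, and $f\colon\bY\to\bJ^\an$ is $C$-bounded. For $\rho<1$ in $p^\Q$, put $\bY[\rho]=\{|\phi|\leq\rho\}$.

\begin{prop}\label{prop:step}
Let $(\bY,\phi,f)$ be a $C$-piece, let $C<C'\leq C_0$, and fix $\rho<1$, $\epsilon>0$ and $\sigma$. There are a $C'$-piece $(\bY',\phi',f')$ and $\rho'<1$ such that
\begin{enumerate}
\item $\bY[\rho]\subset\bY'[\rho']$, and $\delta(f,f')\leq\epsilon$ on $\bY[\rho]$;
\item the preimage of $U_\sigma$ under $\bar f'$ is contained in $\bY'[\rho']$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\rho>\osc\phi$. Choose $\rho_1\in(\rho,1)$, and choose $\alpha>1$ with $C\alpha^{6c}\leq C'$. Write $z,\mu,\eta,\eta'$ for the pullbacks of $z_\sigma,\mu_\sigma,\eta_\sigma,\eta'_\sigma$ under $f$. The first two are defined away from the preimage $\Theta$ of $\bT\setminus\bA_\sigma$, which is Zariski closed and nowhere dense.

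\smallskip\noindent\emph{Step 1: the domain.}
For a large power $M$ of $p$, consider the tuples
\[
h=(\phi_j^M\eta_l)_{j,l},\qquad h'=(\phi_j^M\eta'_l)_{j,l}.
\]
The first is a subtuple of the second. Choose real numbers $b_0\in(\rho_1^M,2\rho_1^M)$ and $\alpha_1^0,\dots,\alpha_d^0\in(1,\alpha)$ such that $p,b_0,\alpha_1^0,\dots,\alpha_d^0$ are multiplicatively independent. Choose $b_2\in p^\Q$ with $\alpha b_0<b_2<\alpha^2b_0$. In Step~3 we will choose $b_1\in p^\Q$ so close to $b_0$ that it satisfies the same strict inequalities. Put
\[
\bY'=\{y\in\bY:|h|\leq b_1,\ |h'|\leq b_2\}.
\]
Let $\phi'$ consist of $\phi$ and of the entries of $h^k/\gamma_1$ and $h'^k/\gamma_2$, where $k\geq1$ and $\gamma_i\in K$ satisfy $|\gamma_i|=b_i^k$. Then $\phi'$ is a finite morphism from $\bY'$ to a closed unit polydisc. By \eqref{eq:eta1}, for large $M$ we have $|h'|\leq b_1/2$ on $\bY[\rho]$, and $|\phi|^M\leq b_2/|p|<1$ on $\bY'$.

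Let $D$ be a small disc meeting $\bY'$. The function $\lambda=\max(\rho,|\phi|)$ is constant on $D$, and $|p|\lambda^M\leq b_2$. For large $M$, the functions $\phi_j^M$ oscillate by at most $r\lambda^M$ on $D$, by \eqref{eq:contract}. By \eqref{eq:eta1}, the tuple $\eta'$ oscillates by at most $4r$. Hence on $D$,
\begin{equation}\label{eq:osc}
\osc h'\leq4r\lambda^M\leq4|p|^4b_2\leq b_1/2.
\end{equation}
So $\bY'$ contains $D$, and $\osc\phi'<1$. From now on $M$ is fixed.

\smallskip\noindent\emph{Step 2: general position.}
Let $\mathcal K$ be the set of rank-$1$ points of $\bY\setminus\Theta$ with $|z|\leq\alpha$ and $|h|\geq b_0/2$. It is compact in the Berkovich topology. For $y\in\mathcal K$, let $\tilde h(y)$ be the reduction of the point $[h(y)]$; it is a scheme-theoretic point of a projective space over $k$. Preimages of Zariski closed sets under $\tilde h$ are open. For $S\subset\{1,\dots,d\}$ put
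\[
\mathcal K_S=\{y\in\mathcal K:|h|=b_0,\ |z_i|=\alpha_i^0\text{ for }i\in S\}.
\]
At a point of $\mathcal K_S$, the value group has rational rank at least $1+|S|$ over that of $K$. By Abhyankar's inequality, the closure of $\tilde h(y)$ has dimension at most $d-1-|S|$. By compactness, a finite union $\Sigma_S$ of such closures satisfies $\tilde h(\mathcal K_S)\subset\Sigma_S$.

On the compact set $\mathcal K\setminus\tilde h^{-1}(\Sigma_S)$, the continuous map $(|h|,(|z_i|)_{i\in S})$ omits the value $(b_0,(\alpha_i^0)_{i\in S})$. It therefore omits all nearby values. So, whenever $(b_1,\alpha_1,\dots,\alpha_d)$ is close enough to $(b_0,\alpha_1^0,\dots,\alpha_d^0)$, we have for all $S$:
\begin{equation}\label{eq:genpos}
y\in\mathcal K,\quad|h(y)|=b_1,\quad|z_i(y)|=\alpha_i\ (i\in S)\quad\Longrightarrow\quad\tilde h(y)\in\Sigma_S.
\end{equation}

By graded prime avoidance, choose successively forms $P_1,\dots,P_d$ over $\cO_K$, of positive degrees $e_1,\dots,e_d$, as follows. The reduction of $P_j$ vanishes on no irreducible component of any intersection of some $\Sigma_S$ with some (possibly none) of the hypersurfaces $P_i=0$, $i<j$. Since $\dim\Sigma_S<d-|S|$, it follows that
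\begin{equation}\label{eq:nozero}
\text{the $P_j$ with $j\notin S$ have no common zero on }\Sigma_S.
\end{equation}

\smallskip\noindent\emph{Step 3: the map.}
Let $N$ be a large power of $p$. As $\log_pb_0$ is irrational, we can choose positive multiples $N_i$ of $N$ and integers $k_i$, and then $b_1$, such that the numbers $\alpha_i=|p|^{k_i}b_1^{e_iN_i}$ lie in $(1,\alpha)$ and \eqref{eq:genpos} holds. Put $v_i=p^{k_i}P_i(h)^{N_i}$. On $\bY'$ we have
\begin{equation}\label{eq:v}
|v|\leq\alpha\,(|h|/b_1)^N.
\end{equation}
Define $f'$ on $\bY'\setminus\Theta$ to have coordinates $(z+v,\mu)$ in the chart $\sigma$.

Where $|z|\geq\alpha^3$, we get $|h|\leq b_2/|z|\leq b_1|z|^{-1/3}$ from \eqref{eq:eta2}. For large $N$, Lemma~\ref{lem:charts} and \eqref{eq:v} then give
\begin{equation}\label{eq:far}
\delta(f,f')\leq\alpha|z|^{c-N/3}\qquad\text{where }|z|\geq\alpha^3.
\end{equation}
So on $\bar f^{-1}(U_\tau)$, near $\Theta$, the $\tau$-coordinates of $f'$ are bounded analytic functions off $\Theta$. By the Riemann extension theorem \cite[Thm.~1.6]{Lut}, the map $f'$ extends to $\bY'$. By \eqref{eq:far} it agrees with $f$ on $\Theta$. Moreover, \eqref{eq:v} and \eqref{eq:far} show that $\delta(f,f')\leq\epsilon$ on $\bY[\rho]$ for large $N$.

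We check that $f'$ is $C'$-bounded for large $N$. Let $D\subset\bY'$ be a small disc. If $|z|\leq\alpha^3$ at one point of $D$, then by Lemma~\ref{lem:charts} this holds on all of $D$, and also $|z+v|\leq\alpha^3$. By \eqref{eq:osc} and \eqref{eq:contract}, the Lipschitz constant of $v$ on $D$ tends to $0$ as $N$ grows, uniformly in $D$. Hence $f$ and $f'$ give the same values of $\|\cdot\|_\sigma$, $\bar\delta_\sigma$ and $\delta_\sigma$ on $D$. Two applications of Lemma~\ref{lem:charts} yield the required bounds with constant $C\alpha^{6c}\leq C'$.

Otherwise \eqref{eq:far} applies on all of $D$. In a chart $U_\tau$ containing $\bar f(D)$, the difference $f'-f$ is then uniformly small, and so is its Lipschitz constant. By the ultrametric inequality, $f'$ satisfies the same bounds on $D$ as $f$.

\smallskip\noindent\emph{Step 4: the boundary.}
Suppose that $y\in\bY'$ is a rank-$1$ point with $|\phi'(y)|=1$ and $\bar f'(y)\in U_\sigma$. Then $y\notin\Theta$ and $|z+v|\leq1$ at $y$, so $|z|\leq\alpha$. By \eqref{eq:eta2} we have $|h'|=|h|\langle z\rangle\leq\alpha b_1<b_2$. Since also $|\phi|<1$, we must have $|h|=b_1$.

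Let $S$ be the set of $i$ such that $P_i$ does not vanish at $\tilde h(y)$. For $i\in S$ we have $|v_i|=\alpha_i>1$, and hence $|z_i|=\alpha_i$. By \eqref{eq:genpos}, the point $\tilde h(y)$ lies in $\Sigma_S$. This contradicts \eqref{eq:nozero}.

Thus $|\phi'|<1$ at all rank-$1$ points of the quasi-compact set $\bY[\rho]\cup\bar f'^{-1}(U_\sigma)$. This set is therefore contained in some $\bY'[\rho']$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Start from the $1$-piece $(\bB^d,\mathrm{id},f_0)$, where $f_0(y)=(y,0)$ in one chart, and put $\rho_0=|p|$. Choose $1<C_1<C_2<\dots<C$ and a sequence $\sigma_n$ in which every maximal cone occurs infinitely often. Proposition~\ref{prop:step} gives $C_n$-pieces $(\bY_n,\phi_n,f_n)$ and numbers $\rho'_n<\rho_n<1$, with $\rho_n>\osc\phi_n$, such that
\[
\bY_{n-1}[\rho_{n-1}]\cup\bar f_n^{-1}(U_{\sigma_n})\subset\bY_n[\rho'_n],\qquad
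\delta(f_{n-1},f_n)\leq|p|^n\text{ on }\bY_{n-1}[\rho_{n-1}].
\]
Let $\bY$ be the increasing union of the $\bY_n[\rho_n]$. On $\bY_n[\rho_n]$, the maps $\bar f_m$ with $m\geq n$ all have the same preimage of $U_\tau$, and there the $\tau$-coordinates of the $f_m$ converge uniformly. The limit $f\colon\bY\to\bJ^\an$ is $C$-bounded.

The space $\bY_n^\circ=\bigcup_{\rho<\rho_n}\bY_n[\rho]$ is finite over an open polydisc, hence partially proper. Its intersection with $\bar f^{-1}(U_{\sigma_n})$ equals $\bar f_n^{-1}(U_{\sigma_n})$, which is quasi-compact. This intersection is therefore proper and \'etale over $U_{\sigma_n}$ via $\bar f$, that is, finite \'etale. So $\bar f^{-1}(U_\sigma)$ is an increasing union of finite \'etale $U_\sigma$-spaces. Each is open and closed in the next, so it is also a disjoint union of such spaces. The image of $\bar f$ contains every $U_\sigma$ that it meets, and the $U_\sigma$ have a common point. Hence $\bar f$ is surjective.
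\end{proof}

\section{A global relative \texorpdfstring{$p$}{p}-adic monodromy theorem}\label{sec:global}

In this section we pull the covering of \S\ref{sec:bounded} back along the immersion of \S\ref{sec:toric}.

\subsection{Two lemmas on finite \'etale coverings}

The first lemma is a variant of \cite[Prop.~6.10]{Ach}. For finite \'etale coverings of proper curves with a prescribed sheet, compare \cite{OAI}.

\begin{lem}\label{lem:complete}
Let $z\colon V\to\bB^m$ be \'etale with $V$ affinoid. Then $V$ is isomorphic over $\bB^m$ to an open subspace of a finite \'etale $\bB^m$-space.
\end{lem}

\begin{proof}
By \cite[Prop.~1.7.1 and Cor.~1.7.2]{Hub}, the space $V$ is cut out in some $\bB^m\times\bB^k$ by $k$ polynomials whose Jacobian in the last $k$ variables is invertible on $V$. The same equations define, in a polydisc of radius slightly larger than $1$, an affinoid $V^+$ on which $z$ is \'etale and $|pz|<1$.

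Choose a finite morphism $g\colon V^+\to\bB^m$. Since $V$ is relatively compact in $V^+$, the reduction of each $g_i|_V$ is algebraic over $k$. Replacing each $g_i$ by a monic polynomial in $g_i$, we may assume $\sup_V|g|<1$. For a large power $N$ of $p$, put $z'_i=z_i+p^{-1}g_i^N$.

The map $pz'\colon V^+\to\bB^m$ has the same reduction as $g^N$, so it is finite \cite[6.3.5, Thm.~1]{BGR}. It is \'etale, because $dz'-dz$ tends to $0$ as $N$ grows. So $z'^{-1}(\bB^m)$ is finite \'etale over $\bB^m$ via $z'$, and it contains $V$. On $V$ the map $z'$ is arbitrarily close to the \'etale map $z$. By Hensel's lemma the two differ by an automorphism of $V$.
\end{proof}

Let $s<1$. An \'etale space over $\bB^m$ or over $\bT^\an$ is \emph{$s$-split} if each of its $L$-points extends to a section over the closed polydisc of radius $s$ about its image. By Hensel's lemma, every finite \'etale $\bB^m$-space is $s$-split for some $s>0$.

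\begin{lem}\label{lem:taylor}
Let $\bW\to\bT^\an$ be $s$-split and a disjoint union of finite \'etale spaces over each $U_\sigma$. Let $|p|^n<s$, and let $\Delta\subset\bT^\an\times\bT^\an$ be the open subspace of pairs congruent modulo $p^n$. There is a unique isomorphism $\mathrm{pr}_1^*\bW\cong\mathrm{pr}_2^*\bW$ over $\Delta$ which is the identity on the diagonal. It satisfies the cocycle condition.
\end{lem}

\begin{proof}
Over $U_\sigma$, the space $\Delta$ is the product of $U_\sigma$ with the polydisc of radius $|p|^n$. Polydiscs are connected, which gives uniqueness and the cocycle condition. For existence it then suffices to treat a finite \'etale $s$-split $W\to U_\sigma$. For $\varphi\in\cO(W)$, the Cauchy estimates along the sections give $\|\partial^\nu\varphi/\nu!\|\leq s^{-|\nu|}\|\varphi\|$ in the supremum norm. So the Taylor series $\sum_\nu(\partial^\nu\varphi/\nu!)\,x^\nu$ converges for $|x|\leq|p|^n$, and it defines the isomorphism.
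\end{proof}

\subsection{Proofs of Theorems~\ref{thm:geom} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
The order of the choices matters: we fix the precision $n$ before choosing the toric variety.

\smallskip\noindent\emph{Step 1: the precision.}
Cover $X$ by finitely many affinoids $X_i$ with closed immersions $\zeta_i\colon X_i\to\bB^m$. Choose \'etale surjections $V_i\to X_i$ which factor through $X'$, with $V_i$ affinoid. Lift a presentation of $V_i$ as in \cite[Prop.~1.7.1]{Hub} to $\bB^m$, and impose a small lower bound on its Jacobian. This gives an \'etale map $z\colon V_i'\to\bB^m$, with $V'_i$ affinoid, whose restriction to $X_i$ is $V_i$.

Apply Lemma~\ref{lem:complete} to the \'etale map
\[
\{|p|^2\leq|a|\leq1\}\times V'_i\longrightarrow\bB^{m+1},\qquad(a,v)\longmapsto(a,a\,z(v)).
\]
Let $G_i\to\bB^{m+1}$ be a finite \'etale surjection which splits the resulting finite \'etale space completely. Then, for $x\in X_i(L)$ and $a\in L$ with $|p|^2\leq|a|\leq1$,
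\begin{equation}\label{eq:lift}
(a,a\,\zeta_i(x))\text{ lifts to }G_i(L)\quad\Longrightarrow\quad x\text{ lifts to }X'(L).
\end{equation}
Choose $s<1$ in $p^\Z$ such that all $G_i$ are $s$-split. Put $s'=|p|^4rs$, and fix $n$ with $|p|^n<s'$.

\smallskip\noindent\emph{Step 2: a covering of a toric variety.}
Start from a formal model in which each $X_i$ is the generic fiber of an open subset on which $\zeta_i$ is regular. Proposition~\ref{prop:embed} gives a blow-up $\fX$ and an immersion $\iota\colon\fX\otimes\cO_K/p^n\to\bT$. We may assume that $\bT$ has positive relative dimension.

Cover the image of $\iota$ by finitely many affine open subschemes $\bT_\beta$, each contained in a chart, such that $\iota$ is a closed immersion over $\bT_\beta$. We also require that the corresponding open subset $\fX_\beta\subset\fX$ has generic fiber $X_\beta$ contained in some $X_{i(\beta)}$. Lift $\zeta_{i(\beta)}\bmod p^n$ to a tuple $\zeta_\beta$ in $\cO(\bT_\beta)$, and choose a system of denominators $\eta_\beta$ for $(\bT_\beta,\zeta_\beta)$.

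By \eqref{eq:upper} and \eqref{eq:lower}, there is $C\in(1,C_0]$ such that the following hold whenever $\|w\|\leq C$. All entries $a$ of $\eta_\beta$ satisfy $|a(w)|\leq2$ and $|(a\zeta_\beta)(w)|\leq2$. If $w$ lies over $\bT_\beta(\cO_L)$, then some entry satisfies $|a(w)|\geq1/2$.

Take $f\colon\bY\to\bJ^\an$ from Theorem~\ref{thm:bounded} for this $C$. Each entry $a$ of $\eta_\beta$ defines a map
\[
\Psi_{\beta,a}=(pa,\,pa\zeta_\beta)\circ f\colon\bY\longrightarrow\bB^{m+1}.
\]
Let $\bW\to\bY$ be the fiber product of the finitely many finite \'etale surjections $\Psi_{\beta,a}^*G_{i(\beta)}$. Then $\bW\to\bT^\an$ is surjective, and it is a disjoint union of finite \'etale spaces over each $U_\sigma$.

We claim that $\bW$ is $s'$-split. On a small disc, $\bar f$ is bi-Lipschitz with constant $2$. By the inverse function theorem, each point of $\bY(L)$ extends to a $2$-Lipschitz section of $\bar f$ over the polydisc of radius $|p|^4r$ about its image. Each $\Psi_{\beta,a}$ is $r^{-1}$-Lipschitz on small discs. So its composite with the section maps the polydisc of radius $s'$ into one of radius $s$. As the $G_i$ are $s$-split, the claim follows.

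\smallskip\noindent\emph{Step 3: pulling back.}
Lifting the coordinates of the chart, we lift $\iota$ on $\fX_\beta$ and obtain maps $\iota_\beta\colon X_\beta\to U_\sigma$, with $\sigma$ depending on $\beta$. On overlaps these maps are congruent modulo $p^n$. By Lemma~\ref{lem:taylor}, the spaces $\iota_\beta^*\bW$ glue to a surjective adm-covering $Y\to X$.

Consider an $L$-point of $Y$ over $x\in X_\beta(L)$, and put $i=i(\beta)$. It gives an $L$-point of $\bW$. Its image $w\in\bJ(L)$ lies over $\iota_\beta(x)\in\bT_\beta(\cO_L)$. Choose an entry $a$ of $\eta_\beta$ with $|a(w)|\geq1/2$, and put $a_0=pa(w)$, so that $|p|^2\leq|a_0|\leq1$. By construction, $(a_0,a_0\zeta_\beta(\iota_\beta(x)))$ lifts to $G_i(L)$. This point is congruent modulo $p^n$ to $(a_0,a_0\zeta_i(x))$. As $G_i$ is $s$-split, the latter point lifts to $G_i(L)$ too. Now \eqref{eq:lift} shows that $x$ lifts to $X'(L)$.
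\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Thm.~1.4]{Du2}, every point of $X$ has an open neighborhood with a finite \'etale surjection on whose source $\bL$ is log-crystalline at all classical points. Let $X'$ be the disjoint union of these sources, and apply Theorem~\ref{thm:geom}. A classical point of $Y$ with residue field $L$ gives an $L$-point of $X'$ over the same point of $X(L)$. Hence $\bL$ is log-crystalline there.

The interior of the tube of a closed point of $\fX$ is an overconvergent open subset contained in some $X_\beta$. So $Y$ is a de Jong covering over the union of these subsets. This union contains all classical points and is therefore dense. Finally, a connected component of an adm-covering is an adm-covering, and its image is open and closed.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

Put $q=p^3-1$. The number $p^2+p+1$ exceeds $3$ and is not divisible by $9$, so it has a prime factor $\ell\neq3$. Then $\ell\mid q$ and $\ell\nmid p(p^2-1)$.

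\subsection{Displays}

We recall Zink's displays \cite{Zin} in height $3$ and dimension $2$. For a ring $R$, let $F$ and $V$ be the Frobenius and Verschiebung of $W(R)$, and let $w_n$ be the ghost maps. Witt components are numbered from $0$. Let $\mathrm P(R)\subset\GL_3(W(R))$ be the group of matrices $g$ of the following shape, where $a$ is a $2\times2$ block, and define a homomorphism $\Phi$ on it by
\[
g=\begin{pmatrix}a&Vb\\c&d\end{pmatrix},\qquad
\Phi(g)=\begin{pmatrix}Fa&b\\pFc&Fd\end{pmatrix}.
\]
For $A\in M_3(W(R))$ put $A*g=g^{-1}A\,\Phi(g)$. An invertible $A$ defines a display. The isomorphisms from the display of $A'$ to that of $A$ are the $g\in\mathrm P(R)$ with $A'=A*g$.

Let $m(A)\in R$ be the upper left $2\times2$ minor of $w_0(A)$. Modulo $p$, the element $m(A*g)$ is a unit multiple of $m(A)$. If $R$ is $p$-adically complete, then $A$ is invertible exactly when $w_0(A)$ is, and its display is nilpotent exactly when $m(A)$ is nilpotent modulo $p$. A nilpotent display defines a formal $p$-divisible group of height $3$, functorially and compatibly with base change \cite[Thm.~81 and Cor.~89]{Zin}. Over a perfect field, the display is the Dieudonn\'e module of this group.

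\subsection{A degeneration invisible at finite level}

Let $u$ be a variable, and let $v^q=u$.

\begin{lem}\label{lem:local}
There is $A_0\in\GL_3(W(\Z_p))$, with $p\mid m(A_0)$, such that for each $n\geq1$ there is $g_n=E_nD_n$ with the following properties.
\begin{enumerate}
\item $E_n$ is a product of elementary matrices in $\mathrm P(\Z_p[u^{\pm1}])$.
\item $D_n=\diag([v^{b_1}],[v^{b_2}],[v^{b_3}])$, where the integers $b_i$ depend on $n$ and satisfy $b_1+b_2+b_3=0$ and $\ell\nmid b_1$.
\item The first $n$ Witt components of the entries of $A_0*g_n$ lie in $\Z_p[v]+p\Z_p[v^{\pm1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\Omega=\F_p((z))$, consider
\[
B=\begin{pmatrix}1&0&[z]^{-1}\\1&0&0\\0&1&0\end{pmatrix}.
\]
We have $m(B)=0$. The Frobenius of this display has matrix $B\diag(1,1,p)$, and its stable rank modulo $p$ is $1$. So over $\overline\Omega$ the Dieudonn\'e module is the direct sum of the module of rank $1$ and slope $0$ and the module of rank $2$ and slope $1/2$. This sum is defined over $\F_p$. Its geometric automorphism group is $\Z_p^\times\times\cO_{\mathbb D}^\times$, where $\mathbb D$ is the quaternion division algebra over $\Q_p$. The order of this profinite group is prime to $\ell$.

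Let $I_\ell$ be an $\ell$-Sylow subgroup of the inertia group of $\Omega$. By the Frattini argument, it is normalized by some lift of Frobenius. Let $\Omega_\infty\subset\overline\Omega$ be the fixed field of $I_\ell$ and this lift. It is perfect, and it is a union of totally ramified extensions of $\Omega$ of degree prime to $\ell$. The continuous cocycle describing $B$ over $\Omega_\infty$ restricts to a homomorphism on $I_\ell$, which must be trivial. So the cocycle is inflated from $\Gal(\overline\F_p/\F_p)$, and the Dieudonn\'e module descends to $\F_p$. Thus
\[
B=\bar A_0*h\qquad\text{with }\bar A_0\in\GL_3(W(\F_p)),\quad h\in\mathrm P(\Omega_\infty).
\]
Let $A_0$ be any lift of $\bar A_0$ to $W(\Z_p)$.

Write $\det h=[x]\beta$ with $\beta\in1+pW(\Omega_\infty)$. Taking determinants gives $F\beta/\beta\in W(\F_p)^\times$. Hence $\beta$ lies in $W(\overline\F_p)$, and so in $W(\F_p)$. Row and column operations inside $\mathrm P(\Omega_\infty)$ make $h$ diagonal. The matrix $\diag(a,a^{-1},1)$ is a product of elementary matrices for every unit $a$. For $a=1+b$ with $b\in pW(\Omega_\infty)$, we have
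\[
\diag(1,a,a^{-1})=e_{23}(b)\,e_{32}(1)\,e_{23}(-b/a)\,e_{32}(-a).
\]
Therefore $h=E\cdot\diag([x_1]\beta,[x_2],[x_3])$, where $E$ is a product of elementary matrices in $\mathrm P(\Omega_\infty)$. Each factor has a parameter $b\in W(\Omega_\infty)$: its off-diagonal entry is $Vb$ if it lies in the last column, and $b$ otherwise.

Given $n$, choose a finite extension $\F_p((u))\subset\Omega_\infty$ of $\Omega$ which contains the $x_i$ and the first $n$ components of all the parameters. Then $e=\ord_u(z)$ is prime to $\ell$, and
\[
B*\diag([v^e],[v^{ep}],[v^{ep^2}])=\begin{pmatrix}[v^{e(p-1)}]&0&[u^e/z]\\1&0&0\\0&1&0\end{pmatrix}
\]
lies in $\GL_3(W(\F_p[[v]]))$. Put $b_i=q\ord_u(x_i)+ep^{i-1}$, so that $\ell\nmid b_1$. Removing a diagonal factor in $\mathrm P(\F_p[[v]])$, we find $\bar A_0*(ED_n)\in\GL_3(W(\F_p[[v]]))$. Taking determinants gives $b_1+b_2+b_3=0$.

The first $n$ components of this matrix are polynomials in the first $n$ components of the parameters. Replace the latter by sufficiently close Laurent polynomials in $u$, and replace the later components by $0$. The first $n$ components of the matrix then lie in $\F_p[v]$. Lifting the new parameters to $W(\Z_p[u^{\pm1}])$ gives $E_n$.
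\end{proof}

\subsection{The space and the local system}

Put $R=\Z_p[t^{\pm1},y]$ and $S=\Z_p[u,s,(1+us)^{-1}]$. Given positive integers $m_1<m_2<\cdots$, define
\begin{equation}\label{eq:jn}
j_n\colon R\to S[1/u],\qquad t\mapsto u^{\ell^n}(1+us),\qquad y/t^{m_n}\mapsto1+u.
\end{equation}
This identifies $S[1/u]$ with the localization of $R$ at the element $y/t^{m_n}-1$.

\begin{lem}\label{lem:CRT}
For all $n$ and $M$, the map $(j_1,\dots,j_n)\colon yR\to(S[1/u]/u^MS)^n$ is surjective.
\end{lem}

\begin{proof}
The ring $j_i(R)$ contains $u$, the element $u^*=u^{\ell^i-1}/j_i(t)=u^{-1}(1+us)^{-1}$, and $(1-uu^*)u^*=s(1+us)^{-2}$. As $S/uS=\Z_p[s]$, it is dense in $S[1/u]$ for the topology defined by the $u^MS$. So it suffices to find, for each $i$ and each $M$, an element of $yR$ whose image modulo $u^MS$ is $1$ under $j_i$ and $0$ under the other $j_k$.

Put $\beta_k=y/t^{m_k}$. Then $j_k(\beta_k)=1+u$, and $j_{k'}(\beta_k)\in uS$ for $k'>k$. Let $\theta=\beta_i\prod_{k<i}(1-\beta_k)^{N_k}$, where $N_{i-1},N_{i-2},\dots,N_1$ are chosen sufficiently large in this order. Then $j_i(\theta)\in1+uS$, and $j_k(\theta)\in uS$ for $k\neq i$. The element $1-(1-\theta^M)^M$ has the required property.
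\end{proof}

\begin{prop}\label{prop:matrix}
There are positive integers $m_1<m_2<\cdots$ and $k_1,k_2,\dots$, and a matrix $A\in M_3(W(R))$ with $w_0(A)=w_0(A_0)$, such that
\[
j_i(A)*g_i\in M_3(W(S_i))\quad\text{for all }i,\qquad\text{where }S_i=S[v,p/u^{k_i}].
\]
\end{prop}

\begin{proof}
We construct $A$ as the limit of matrices $A_1=A_0$ and $A_{n+1}=A_n+V^n[a_n]$, where $a_n\in M_3(yR)$ and $V^n[\,\cdot\,]$ is applied entrywise. Suppose that $A_n$ and the $m_i,k_i$ with $i<n$ have been chosen, and that the first $n$ components of $j_i(A_n)*g_i$ lie in $S_i$ for $i<n$.

We first choose $m_n$ and $k_n$. The first $n$ components of $j_n(A_n)*g_n$ are polynomials over $\Z_p[v^{\pm1}]$ in those of $j_n(A_n)$. The first $n$ components of $A_n$ differ from those of $A_0$ by finitely many elements of $yR$. For large $m_n$, the map $j_n$ sends these elements into $u^MS$, with $M$ as large as we like. By Lemma~\ref{lem:local}(3), the first $n$ components of $j_n(A_n)*g_n$ then lie in $S[v]+p\Z_p[v^{\pm1}]$. Hence they lie in $S_n$ for large $k_n$.

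We next choose $a_n$. For $i\leq n$, adding $V^n[a_n]$ to $A_n$ does not change the first $n$ components of $j_i(A_n)*E_i$. It changes the next component by
\[
w_n(E_i)^{-1}\,j_i(a_n)\,w_n(\Phi(E_i)).
\]
The outer factors are invertible over $S[1/u]$. By Lemma~\ref{lem:CRT}, we can make this component of $j_i(A_{n+1})*E_i$ lie in $M_3(u^MS)$ for all $i\leq n$, with $M$ as large as we like. Applying $D_i$ multiplies its entries by fixed powers of $v$. So for large $M$, the first $n+1$ components of $j_i(A_{n+1})*g_i$ lie in $S_i$ for all $i\leq n$.
\end{proof}

The element $m(j_n(A)*g_n)=m(A_0*g_n)$ lies in $p\Z_p[v^{\pm1}]$. We enlarge $k_n$ so that it lies in $(p/u^{k_n})\Z_p[v]$. Consider the connected affinoids
\[
X_0=\{|t|=1,\ |y|\leq1\},\qquad
X_n=\{|u|\leq1,\ |s|\leq1,\ |1+us|=1,\ |p|\leq|u|^{2k_n}\}.
\]
For $n\geq1$, the formulas \eqref{eq:jn} embed $X_n$ as an open subspace of the bidisc $\bB^2$ with coordinates $t,y$. The intersection $X_n\cap X_0$ is the locus $|u|=1$. On $X_n\setminus X_0$ we have $0<|t|<1$ and $|y|=|t|^{m_n}$. Hence $X_n\cap X_{n'}\subset X_0$ for $n\neq n'$. We put
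\[
X=\bigcup_{n\geq0}X_n\subset\bB^2.
\]
This is a connected open subspace.

The matrix $A$ defines a nilpotent display over $\cO^+(X_0)$. Let $\bL_0$ be the Tate module of its $p$-divisible group; it is a $\Z_p$-local system of rank $3$ on $X_0$.

For $n\geq1$, let $X'_n\to X_n$ be the finite \'etale covering $v^q=u$. We have $S_n\subset\cO^+(X'_n)$, and $p/u^{k_n}$ is topologically nilpotent there. Moreover, $\det g_n=\det\Phi(g_n)=1$. So $j_n(A)*g_n$ defines a nilpotent display over $\cO^+(X'_n)$. Its two pullbacks to $X'_n\times_{X_n}X'_n$ are related by $\diag([\zeta^{b_i}])$, where $\zeta$ is the ratio of the two values of $v$. Hence its Tate module descends to a local system $\bL_n$ on $X_n$. Where $|u|=1$, the matrix $g_n$ is an isomorphism of displays compatible with this descent datum. It identifies $\bL_n$ with $\bL_0$ on $X_n\cap X_0$. We obtain a $\Z_p$-local system $\bL$ on $X$.

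The construction is defined over $\Q_p$, and $\bL$ is potentially crystalline at every classical point. So $\bL$ is de Rham by \cite[Thm.~1.5]{LZ}.

\begin{lem}\label{lem:notss}
Let $L/K$ be finite, let $n\geq1$, and let $x\in X_n(L)$ satisfy $\ell\nmid\ord_L(u(x))$. Then the representation $\bL_x[1/p]$ of the Galois group of $L$ is not log-crystalline.
\end{lem}

\begin{proof}
We may assume $\mu_q\subset L$. Over $L'=L(v)$, the representation comes from a $p$-divisible group over $\cO_{L'}$. Its crystalline period module is the rational Dieudonn\'e module of the special fiber, functorially and up to a twist of Frobenius \cite{Fon}. The ramification index of $L'/L$ is divisible by $\ell$, so some inertia element multiplies $v$ by a root of unity $\zeta$ of order $\ell$. It acts on the Dieudonn\'e module by $\diag([\zeta^{b_i}])^{\pm1}$, which is not the identity because $\ell\nmid b_1$. Thus inertia acts nontrivially on $D_{\mathrm{pst}}$.
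\end{proof}

\subsection{End of the proof}

Let $\xi\in X_0$ be the Gauss point of $\bB^2$. Its specializations correspond to valuations of $k(t,y)$. For $n\geq1$, the map $j_n$ identifies $k(t,y)$ with $k(u,s)$, and the $u$-adic valuation defines a rank-$2$ specialization $\xi_n\in X_n$ of $\xi$.

Let $\xi_\infty\in\bB^2$ be the specialization of $\xi$ given by taking first the order in $y$ and then the order in $t$. Its value group is generated by $|\varpi|$, $|t|$ and $|y|$. If a polynomial in $k[t,y]$ has leading monomial $y^at^b$ for this valuation, then its $u$-adic order at $\xi_n$ is $\ell^n(m_na+b)$ for large $n$. It follows that \emph{every open neighborhood of $\xi_\infty$ contains $\xi_n$ for all large $n$}.

\begin{prop}\label{prop:nocover}
Let $N\subset X$ be an open subset containing infinitely many $\xi_n$, and let $Y\to N$ be finite \'etale with nonempty fiber over $\xi$. Then $Y$ has a classical point at which $\bL$ is not log-crystalline.
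\end{prop}

\begin{proof}
The points $\xi$, $\xi_n$ and $\xi_\infty$ have the same completed residue field $\cH(\xi)$. Germs of finite \'etale spaces at any one of them correspond to finite \'etale $\cH(\xi)$-algebras. Let $\cH'/\cH(\xi)$ be a finite Galois extension, with group $G$, which splits the fiber of $Y$. It spreads out to a $G$-torsor $O'\to O$ over an open neighborhood $O\subset\bB^2$ of $\xi_\infty$. Write $|G|=\ell^am$ with $\ell\nmid m$.

\smallskip\noindent\emph{Claim. After shrinking $O$, the following holds. If $L/K$ is finite, $x\in O(L)$, and $\ell^a$ divides $\ord_L$ of each of $\varpi$, $t(x)$ and $y(x)$, then the extension $L'/L$ cut out by the fiber $O'_x$ has ramification index prime to $\ell$.}
\smallskip

Let $\xi'\in O'$ lie over $\xi_\infty$, and let $\sigma\in G$ have order $\ell$. The ramification group of the valuation $\xi'$ is a $p$-group \cite[\S5.3]{EP}, so it does not contain $\sigma$. Hence there is a nonzero $\varphi\in\cH'$ satisfying the first of the relations
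\begin{equation}\label{eq:tame}
|\sigma\varphi-\varphi|\geq|\varphi|\neq0,\qquad|\varphi|^{|G|}=|\varpi^it^jy^k|
\end{equation}
at $\xi'$. The second holds for suitable integers $i,j,k$, because the ramification index divides $|G|$. After shrinking $O$ and approximating $\varphi$, we may assume that $\varphi\in\cO(O')$ and that $t,y$ are units on $O$. The relations \eqref{eq:tame} then hold on an open neighborhood of $\xi'$. As $O'\to O$ is closed, we can shrink $O$ so that, for each $\sigma$, these neighborhoods cover $O'$.

Suppose now that the inertia group of $L'/L$ contains an element $\sigma$ of order $\ell$. Evaluating at an $L'$-point over $x$ gives $\varphi\in L'^\times$ satisfying \eqref{eq:tame}. The residue class $\chi$ of $\sigma\varphi/\varphi$ is an $\ell$-th root of unity, and $\chi\neq1$ by the first relation. By the second relation and the hypothesis on $x$, we have $|\varphi^m|\in|L^\times|$. Hence $\chi^m=1$, a contradiction. This proves the claim.

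Choose $n\geq\max(a,1)$ with $\xi_n\in O\cap N$. Over some neighborhood $O_n\subset O\cap N\cap X_n$ of $\xi_n$, there is a morphism from $O'$ to $Y$. We may assume that $O_n$ is defined by finitely many inequalities between absolute values of nonzero polynomials $P\in K[u,s]$. For each $P$, write the reduction of $P/\varpi^{e(P)}$ as $u^{d(P)}(\bar P(s)+u\cdots)$ with $\bar P\neq0$.

Let $s_0$ be a unit in a finite unramified extension of $K$ whose residue class is a root of no $\bar P$. Let $u_0=\varpi^{1/\ell^b}$ with $b\geq a$ large. Then $|P(u_0,s_0)|=|\varpi|^{e(P)}|u_0|^{d(P)}$ for each $P$. So the inequalities which hold at $\xi_n$ also hold at $x=(u_0,s_0)$. Thus $x\in O_n(L)$, where $L=K(u_0,s_0)$. The orders of $u,\varpi,t,y$ at $x$ are $1,\ell^b,\ell^n,m_n\ell^n$.

By the claim, $x$ lifts to $O'$, and hence to $Y$, over an extension $L'$ with $\ell\nmid\ord_{L'}(u_0)$. By Lemma~\ref{lem:notss}, the local system $\bL$ is not log-crystalline over $L'$. So it is not log-crystalline at the underlying classical point of $Y$.
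\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $Y\to X$ be a surjective de Jong covering. Over some overconvergent open neighborhood $N$ of $\xi$, it is a disjoint union of finite \'etale spaces. One of them has a point over $\xi$. Since $N$ is stable under specialization in $X$, it contains every $\xi_n$. Now apply Proposition~\ref{prop:nocover}.
\end{proof}

\end{document}
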